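# Phase boundary of modulated states in a planar gas of tilted dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the ground state of a dipolar Bose gas in a planar harmonic trap is density modulated. We use the three-dimensional extended Gross-Pitaevskii theory and assume neither a lattice nor a transverse profile. We prove that the ground state is modulated when one explicit combination of the parameters is small, and uniform when it is large. The bounds match up to constant factors for all densities, trap frequencies and scattering lengths at which the uniform layer is repulsive. The resulting melting line follows three power laws. On its high-density side the modulation is concentrated at the surfaces of the cloud, a regime missed by wavefunctions with a frozen transverse profile. Above an explicit chemical potential the modulated ground states are also superfluid in the thermodynamic limit.

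---

A dipolar quantum liquid lowers its energy by stretching along the magnetic field, and a trap that opposes this can make it break translational symmetry. Wenzel *et al.* [1] found such striped ground states by variational and numerical minimization of the extended Gross-Pitaevskii (eGPE) energy in a waveguide. They noted that still tighter confinement restores the uniform gas, and they produced stripes experimentally by tilting the field in an oblate trap. Dipolar supersolids have since been observed in elongated traps [2], and competing stripe and triangular orders in flattened ones [3].

Phase diagrams in the thermodynamic limit have been computed for tubes [4], for planar traps [5,6] and for tilted dipoles [7,8]. These calculations compare selected unit cells at selected trap frequencies, often with a factorized wavefunction. They do not exclude other patterns or establish how the phase boundary scales. On the rigorous side, Lewin and Nam [9] proved that the constant solution of a nonlocal Gross-Pitaevskii equation loses minimality at high density. Their model has neither the trap nor the quantum fluctuations on which the dipolar transition depends.

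Here we first state a criterion for modulated ground states in a planar trap, which is both necessary and sufficient up to constants. To our knowledge it is the first such criterion for the eGPE. Second, we derive from it the melting line and the structure of dense modulated states. We then turn to phase coherence. The proofs are given in the Appendix.

## I. Theory

The atoms are harmonically confined along $z$ and occupy a periodic box of side $L$ in the $xy$ plane, with areal density $\rho$. The dipoles point along $\mathbf e=(0,\sin\beta,\cos\beta)$, with $\beta<90^\circ$. The contact, dipolar and fluctuation couplings $g$, $g_{dd}$ and $g_{qf}$ are those of Ref. [1]. For $a_s\ge a_{dd}$ the energy is convex in the density and the ground state is uniform, so we take $a_s<a_{dd}$.

We measure densities in units of $n_0=(g_{dd}-g)^2/g_{qf}^2$, energies in units of $E_0=(g_{dd}-g)n_0$ and lengths in units of $\hbar/\sqrt{mE_0}$. With $n=|\psi|^2$, the energy is

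$$
E[\psi]=\int\Big[\tfrac12|\nabla\psi|^2+\tfrac12\omega^2z^2n-\tfrac12n^2+\tfrac25n^{5/2}\Big]+\frac\Lambda2\langle n,Wn\rangle .\tag{1}
$$

Here $W$ is multiplication by $(\mathbf k\cdot\mathbf e)^2/k^2$ in Fourier space, and

$$
\Lambda=\frac{3}{1-a_s/a_{dd}},\qquad \lambda=\Lambda\cos^2\beta .
$$

A ground state is a minimizer at fixed $N=\rho L^2$. Ground states exist by compactness and are positive up to a constant phase. We write $\bar n(z)$ for the in-plane average of $n$.

The uniform state $u(z)$ is the minimizer among functions of $z$ alone. Its density $\nu=u^2$ and chemical potential $\mu>\omega/2$ satisfy

$$
-\tfrac12u''+\big[\tfrac12\omega^2z^2+h(\nu)\big]u=\mu u,\qquad h(\nu)=(\lambda-1)\nu+\nu^{3/2}.\tag{2}
$$

We assume $\lambda\ge\lambda_0$ for a fixed $\lambda_0>1$, so that the uniform layer is repulsive. For $\beta$ below the magic angle of $54.7^\circ$ this covers every $0<a_s<a_{dd}$.

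The letters $c$ and $C$ denote positive constants that depend only on $\beta$ and $\lambda_0$, and $\asymp$ means equality up to such constants. The density enters through

$$
\mu\asymp\omega+(\lambda\rho\omega)^{2/3}+(\rho\omega)^{6/7}.\tag{3}
$$

We also use the Thomas-Fermi radius $R=\sqrt{2\mu}/\omega$ and the trap force at the edge of the cloud, $F=\omega^2R$. The parameter that controls the transition is

$$
\boxed{\ \Xi=\omega^2\Big(X\mathcal L+\frac1X\Big),\qquad X=\frac{\lambda}{1+\mu},\qquad \mathcal L=\ln(2+X).\ }\tag{4}
$$

**Theorem 1.** *There are constants $0<c_*<C_*$, depending only on $\beta$ and $\lambda_0$, such that the following holds for all $\lambda\ge\lambda_0$, $\omega>0$ and $\rho>0$.*

*(a) If $\Xi\ge C_*$, then for every $L$ the uniform state is the only ground state, up to a phase.*

*(b) If $\Xi\le c_*$, there is $e_0>0$, independent of $L$, such that for all large $L$ the ground-state energy is at most $E[u]-e_0L^2$. Every ground state then satisfies*

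$$
\int_{\{\nu<9/4\}}(n-\bar n)^2\ge2e_0L^2.\tag{5}
$$

Part (a) excludes every competitor, including large-amplitude, aperiodic and phase-separated states. It therefore goes beyond stability of the roton spectrum.

The two terms in Eq. (4) have a simple interpretation. A filament along the field gains energy only if its height exceeds roughly $\sqrt{\lambda\mathcal L}$. It must also lie where $\nu\lesssim1$, because quantum fluctuations make denser regions stable. For $\mu\ll\lambda$ the whole accessible height $\sqrt{1+\mu}/\omega$ qualifies, which gives the first term. For $\mu\gg\lambda$ only two surface layers of thickness $\lambda/F$ qualify, which gives the second.

The logarithm is the one known for needle domains in ferromagnets and superconductors [10,11]. The surface regime is analogous to the Rosensweig instability [12], with $F$ in the role of gravity.

## II. Consequences for Experiment

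Experiments usually tune $a_s$ in a fixed trap. Let $l$ be the oscillator length along $z$, and define

$$
\Delta=1-a_s/a_{dd},\qquad \varpi=(a_{dd}/l)^2\ll1 .
$$

Let $\hat\rho$ be the areal density in units of $a_{dd}^{-2}$, and $\hat\mu$ the chemical potential in units of $\hbar^2/ma_{dd}^2$. For $\Delta\le\min(\frac12,\cos^2\beta)$ we have $\lambda\asymp1/\Delta$, $\omega\asymp\varpi/\Delta^3$ and $\mu\asymp\hat\mu/\Delta^3$. Hence

$$
\Xi\asymp\varpi^2\Big[\frac{\mathcal L}{\Delta^4(\Delta^3+\hat\mu)}+\frac{\Delta^3+\hat\mu}{\Delta^8}\Big].
$$

In the dilute range $\hat\rho\varpi\lesssim1$, Eq. (3) gives $\hat\mu\asymp\varpi+(\hat\rho\varpi)^{2/3}$. Up to constants, $\Xi$ decreases at least as fast as $\Delta^{-3}$. The ground state is thus uniform for $\Delta\le c\Delta_c$ and modulated for $\Delta\ge C\Delta_c$, where $\Delta_c$ solves $\Xi\asymp1$:

$$
\Delta_c=\begin{cases}
\big[\varpi^2\ln(1/\varpi)\big]^{1/7}, & \hat\rho\le\hat\rho_1,\\[3pt]
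\varpi^{1/3}\,\hat\rho^{-1/6}\ln^{1/4}(2+1/\hat\rho), & \hat\rho_1\le\hat\rho\le1,\\[3pt]
\varpi^{1/3}\,\hat\rho^{1/12}, & 1\le\hat\rho\lesssim1/\varpi .
\end{cases}\tag{6}
$$

The first crossover is at $\hat\rho_1=\varpi^{2/7}\ln^{9/14}(1/\varpi)$.

The largest scattering length that supports a modulated state therefore obeys $1-a_s/a_{dd}\asymp(a_{dd}/l)^{2/3}$. This scale is reached at a density of order $a_{dd}^{-2}$, whatever the trap frequency. Both this and the low-density plateau are consistent with numerical work. Reference [5] found that the density at the critical point depends only weakly on the trap, and Ref. [6] found that the melting line levels off at low density.

The last branch of Eq. (6) describes a state with a different structure.

**Theorem 2.** *Let $\Xi\le c_*$ and $\mu\ge\lambda$. Then $\nu\ge9$ for $|z|\le R(1-C\lambda/\mu)$, and for large $L$ every ground state satisfies*

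$$
\int_{\{\nu<9/4\}}(n-\bar n)^2\ge c\sqrt\lambda\,L^2,\qquad \int(n-\nu)^2\le C\frac\lambda F\,L^2.\tag{7}
$$

For $\mu\gg\lambda$ the first integral involves only the two surfaces. The second inequality bounds the mean-square deviation from the uniform profile in the core by $C\lambda/\mu$. The ground state thus consists of an almost uniform core with modulated surfaces.

A product of $u(z)$ with an in-plane function cannot describe this state. We show in the Appendix that for $\omega\le1$ no such product has lower energy than $u$ once $\mu\ge C\lambda$. The true modulated phase extends to $\mu\asymp\lambda/\omega^2$. Freezing the profile therefore misplaces the high-density boundary by a factor that diverges in weak traps.

## III. Phase Coherence

A modulated state is a supersolid only if its phase stiffness survives as $L\to\infty$. Following Leggett [13], we define the superfluid fraction along an in-plane unit vector $\mathbf v$ by

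$$
f_s=\frac1N\min_\theta\int n\,|\mathbf v+\nabla\theta|^2,
$$

where $\theta$ is periodic. Positivity of $\psi$ is not sufficient for this, since a single widening gap could send $f_s$ to zero. Such gaps do not occur in the following range.

**Theorem 3.** *Let $\Xi\le c_*$ and $\mu\ge2$. There is $f_0>0$, depending on the parameters but not on $L$, such that every ground state has $f_s\ge f_0$ in every in-plane direction.*

In this range the ground states have both a finite modulation per area and a finite superfluid fraction in the thermodynamic limit. The proof gives no useful numerical value of $f_0$, and it does not address thermal dephasing.

## IV. Conclusion

We have located the modulated phase of a planar dipolar gas by matching upper and lower bounds, valid from isolated droplets to thick layers. The bounds fix the exponents of the melting line, show that the modulation moves to the surfaces at high density, and give a region of supersolid ground states.

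We have not optimized the constants, so the precise position of the line still requires numerics. Our results do not decide between stripe, triangular and honeycomb order. They also leave open the waveguide of Ref. [1] and the self-bound layers with $\lambda\le1$.

## Appendix: Proofs

Unmarked norms are $L^2$ norms over the box, and $\nabla_\perp$ is the in-plane gradient. We take $\psi\ge0$ and use $\lambda-1\ge c\lambda$ throughout.

### 1. The uniform state

The energy of $z$-dependent states is strictly convex in $\nu$, so $u$ is unique. By symmetric rearrangement it is even and decreases with $|z|$. Set

$$
V=\tfrac12\omega^2z^2-\mu,\qquad \Phi=V+h(\nu)=\frac{u''}{2u},\qquad \kappa=-\frac{u'}u .
$$

**Lemma 1.** *For $z\ge0$:*

- *(i) $h(\nu)\le\mu$.*
- *(ii) $h(\nu(z))\ge-V(z+\ell)-\pi^2/(2\ell^2)$ for every $\ell>0$.*
- *(iii) $\kappa\ge\sqrt{2V}$ if $z\ge R$.*
- *(iv) If $d=R-z>0$, then $\Phi\le1/(4d^2)$ and $\kappa\le5/(2d)$.*

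*Proof.* Statement (i) follows from $u''(0)\le0$.

The operator $-\frac12\partial_z^2+\Phi$ has a positive zero mode and is therefore nonnegative. Testing it with a sine on $[z,z+\ell]$, where $\Phi\le V(z+\ell)+h(\nu(z))$, gives (ii).

If $\Phi\ge k^2/2$ on $[z,\infty)$ with $k>0$, then $(u'+ku)'\ge k(u'+ku)$ there. Since $u'+ku$ is bounded above, it cannot be positive, so $\kappa\ge k$. This gives (iii).

For (iv), differentiate twice:

$$
\Phi''=\omega^2+(\lambda-1)(2u'^2+4u^2\Phi)+6uu'^2+6u^3\Phi .
$$

This is positive wherever $\Phi\ge0$. Since $\Phi(0)\le0$, the function $\Phi$ increases once it is positive. Suppose $\Phi(z)>0$. Then $\kappa\ge\sqrt{2\Phi(z)}$ beyond $z$, and so

$$
h(\nu(z+d/2))\le e^{-d\sqrt{2\Phi(z)}}\,h(\nu(z)).
$$

On the other hand, concavity of $-V$ gives

$$
h(\nu(z+d/2))\ge\Phi(z)-\tfrac12V(z)\ge\tfrac12h(\nu(z)).
$$

Thus $d\sqrt{2\Phi(z)}\le\ln2$, which proves the first bound. It implies $u''\le2u(z)/d^2$ on $[z,z+d/2]$. Taylor's formula then gives $0<1-\kappa d/2+1/4$, which is the second. ∎

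For $\mu\ge13\omega$, statements (i) and (ii) give $\nu\asymp\min(\mu/\lambda,\mu^{2/3})$ on $|z|\le R/4$. With (iii), this yields $\rho\asymp R\min(\mu/\lambda,\mu^{2/3})$. For $\mu<13\omega$, (i) and (iii) give $\rho\le C\sqrt\omega/\lambda$. Together these prove Eq. (3).

### 2. Energy relative to the uniform state

Let $\Omega=E-\mu\int n$, $\delta=n-\nu$ and $S=\psi+u$. We factor out the positive solution $u$, as in Ref. [14]. Equation (2) gives, for any $\psi$,

$$
Q:=\Omega[\psi]-\Omega[u]=\tfrac12\|\nabla_\perp\psi\|^2+\tfrac12D+\int\big(B-\tfrac12\delta^2\big)+\frac\Lambda2\langle\delta,W\delta\rangle,\tag{A1}
$$

where

$$
D=\int\nu\,|\partial_z(\psi/u)|^2=\int\big(|\partial_z\psi|^2+2\Phi n\big),
$$

$$
B=\tfrac25(n^{5/2}-\nu^{5/2})-\nu^{3/2}\delta=\tfrac15(\psi-u)^2(2\psi^3+4\psi^2u+6\psi u^2+3u^3).
$$

At equal atom number, $Q$ is the energy difference. We have

$$
\tfrac13S\delta^2\le B\le\tfrac35S\delta^2.\tag{A2}
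$$

The upper bound follows by comparing coefficients. The lower one follows from $15B-5S\delta^2=(\psi-u)^2[(\psi-u)^3+5u^3]$.

Define $A=1+\Lambda W$ and

$$
\mathcal E=\|\nabla_\perp\psi\|^2+D+\langle\delta,A\delta\rangle\ \ge\ \|\delta\|^2 .
$$

Equations (A1) and (A2) imply

$$
Q\ge\tfrac12\mathcal E-\int_{\{S<3\}}\delta^2.\tag{A3}
$$

To prove Theorem 1(a), it suffices to bound the last integral by a fraction of $\mathcal E$ smaller than $1/2$.

Equation (A2) also proves the statement on product states. Let $\psi=u\varphi$, where $\varphi$ is a function of $(x,y)$ or of $(x,y-z\tan\beta)$. Since $S\ge u$,

$$
Q\ge\int(\varphi^2-1)^2dx\,dy\int\big(\tfrac13\nu^{5/2}-\tfrac12\nu^2\big)dz .
$$

By the bounds following Lemma 1, the last factor is positive when $\omega\le1$ and $\mu\ge C\lambda$.

### 3. Layers and tails

Let $\lambda'=\lambda/\sqrt{\lambda_0}\ge\sqrt{\lambda_0}>1$.

**Lemma 2.** *Let $Z$ be a set of heights, of total length $|Z|$, on which $\nu\le n_c$. Then $f=1_Z\,[\min(n,n_c)-\nu]$ satisfies*

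$$
\|f\|^2\le\Big[\frac1{1+\lambda'}+C\Big(\frac{n_c|Z|^2}\lambda\Big)^{1/3}\Big]\mathcal E .
$$

*Proof.* Put $s=k_z+k_y\tan\beta$. Then $k^2\le\sqrt{\lambda_0}\,(s^2+Ck_\perp^2)$ and $\Lambda W=\lambda s^2/k^2$. Therefore

$$
A^{-1}\le\frac1{1+\lambda'}+\frac{Ck_\perp^2}{(1+\lambda')s^2+Ck_\perp^2}.
$$

The last term has $k_z$-integral at most $Ck_\perp/\sqrt\lambda$. By the Cauchy-Schwarz inequality, $|\hat f(\mathbf k_\perp,k_z)|^2\le|Z|\int|\hat f(\mathbf k_\perp,z)|^2dz$. Hence

$$
\langle f,A^{-1}f\rangle\le\frac{\|f\|^2}{1+\lambda'}+\frac{C|Z|}{\sqrt\lambda}\|f\|\,\|\nabla_\perp f\| .
$$

We have $f\delta\ge f^2$ and $|\nabla_\perp f|\le2\sqrt{n_c}\,|\nabla_\perp\psi|$. The first inequality gives $\|f\|^4\le\mathcal E\langle f,A^{-1}f\rangle$. Thus $x=\|f\|/\sqrt{\mathcal E}$ obeys

$$
x^2\le\frac1{1+\lambda'}+\frac bx,\qquad b=C|Z|\sqrt{n_c/\lambda}.
$$

Treating $x\ge b^{1/3}$ and $x<b^{1/3}$ separately gives $x^2\le(1+\lambda')^{-1}+b^{2/3}$. ∎

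**Lemma 3.** *Suppose $\kappa\ge K>0$ for $z\ge z_0\ge0$, and let $t>0$. On the tails $T=\{|z|\ge z_0+t\}$ we have $|\delta|\le\delta_1+\delta_2$, with*

$$
\|\delta_1\|^2\le C\Big(\frac1{Kt}+\frac{\nu(0)}{K^2}\Big)\mathcal E,\qquad \int\delta_2\le\frac{C\mathcal E}{K^2}.
$$

*Moreover,*

$$
\int_{T\cap\{S<3\}}\delta^2\le C\Big(\frac1{Kt}+\frac1{K^2}\Big)\mathcal E .
$$

*Proof.* We treat $z>0$; the other side is identical. Choose $z_1\in[z_0,z_0+t]$ with $\int\delta(\cdot,z_1)^2dx\,dy\le\|\delta\|^2/t$. For $z\ge z_1$ write $\psi=\psi_a+\psi_b$, where

$$
\psi_a=\psi(\cdot,z_1)\frac{u(z)}{u(z_1)},\qquad \psi_b=\int_{z_1}^z\frac{u(z)}{u(z')}\,\big[u\,\partial_z(\psi/u)\big](z')\,dz'.
$$

Since $u(z)/u(z')\le e^{-K(z-z')}$, Young's inequality gives $\|\psi_b\|^2\le D/K^2$. The function $\delta_a=\psi_a^2-\nu=\delta(\cdot,z_1)\,\nu(z)/\nu(z_1)$ satisfies $\|\delta_a\|^2\le\|\delta\|^2/(4Kt)$.

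Using $\psi_a\le u+|\delta_a|^{1/2}$, we obtain $|\delta|\le\delta_1+\delta_2$ with

$$
\delta_1=2|\delta_a|+2u|\psi_b|,\qquad \delta_2=2\psi_b^2 .
$$

This proves the first claim. Where $S<3$ we have $u<3$ and $|\delta|\le9$, so $\delta^2\le4\delta_1^2+18\delta_2$ proves the second. ∎

We record one consequence. Suppose that, for a sufficiently large $\Gamma$,

$$
Ft\ge\Gamma\lambda,\qquad Ft^3\ge\Gamma.\tag{A4}
$$

If $R\ge2t$, then $-V(R-t)\ge Ft/2$, and Lemma 1(ii) with $\ell=t$ gives $\nu\ge9$ for $|z|\le R-2t$. In all cases, therefore,

$$
Z=\{|z|\le R+2t,\ \nu<9\}\quad\text{has}\quad|Z|\le8t .
$$

By Lemma 1(iii), Lemma 3 applies with $z_0=R+t$ and $K=\sqrt{2Ft}$. Consequently

$$
\int_{\{S<3\}}\delta^2\le\int_{Z\cap\{S<3\}}\delta^2+\frac{C}{\sqrt\Gamma}\,\mathcal E.\tag{A5}
$$

### 4. Uniform ground states

We prove Theorem 1(a) by distinguishing $X\le X_0$ from $X>X_0$. The large constant $X_0$ is fixed in the second case.

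**Case $X\le X_0$.** Here $\Xi\ge C_*$ implies $\omega^2(1+\mu)\ge c(X_0)C_*\lambda$. Since $\omega<2\mu$, a large $C_*$ forces $\mu\ge1$. Hence $F^2\ge c(X_0)C_*\lambda$.

Take $t=\epsilon\sqrt\lambda$. For fixed $\epsilon$ and $\Gamma$, condition (A4) holds if $C_*$ is large enough. On $Z\cap\{S<3\}$, $\delta$ equals the function $f$ of Lemma 2 with $n_c=9$. Thus

$$
\int_{\{S<3\}}\delta^2\le\Big[\frac1{1+\sqrt{\lambda_0}}+C\epsilon^{2/3}+\frac C{\sqrt\Gamma}\Big]\mathcal E .
$$

The bracket is below $1/2$ for small $\epsilon$ and large $\Gamma$. Equation (A3) then gives $Q\ge c\|\delta\|^2$.

**Case $X>X_0$.** Here $\Xi\ge C_*$ implies $\omega^2\lambda\mathcal L\ge C_*(1+\mu)/2$. Take $t=\epsilon\sqrt{\lambda\mathcal L}$ with $\epsilon\le1$, and $K^2=\epsilon^2C_*/2$. We choose $C_*$ so large that $K^2\ge2$ and $K\epsilon\ge1$.

Then $V(t)\ge K^2/2$, so Lemma 3 applies with $z_0=t$. Lemma 1(i) gives $\nu\le C/X$, and $Kt\ge\sqrt X$. It follows that

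$$
\|\delta_1\|^2\le CX^{-1/2}\mathcal E,\qquad \int_{T\cap\{S<3\}}\delta^2\le C(X^{-1/2}+K^{-2})\mathcal E.\tag{A6}
$$

It remains to treat $Z=[-2t,2t]$. Let $\delta_\pm$ be the positive and negative parts of $\delta$ on $Z$. Lemma 2 with $n_c=C/X$ gives

$$
\|\delta_-\|^2\le CX^{-1/4}\mathcal E.\tag{A7}
$$

For the positive part set $q=\min(\delta_+,9)$, which equals $\delta_+$ where $S<3$. It satisfies $\|q\|^2+\|\nabla_\perp q\|^2\le C\mathcal E$. We estimate $q$ with a logarithmic test function, an idea taken from the theory of needle domains [10,11].

Let $Y_r=(1-r^2\nabla_\perp^2)^{-1}$, which preserves positivity. Fix $r_0\le1$, put $r_1=X^{1/32}$, and define

$$
G=\frac{r_1^2}{\mathcal L}Y_{r_0}Y_{r_1},\qquad f=\min(Gq,1),\qquad I=\langle q,f\rangle .
$$

The function $f$ is supported in $Z$, and $\|f\|\le X^{1/16}\sqrt{\mathcal E}$.

*Step 1: $I$ controls $q$.* The kernel of $G$, acting on periodic functions in the plane, is

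$$
\frac{K_0(r/r_1)-K_0(r/r_0)}{2\pi\mathcal L\,(1-r_0^2/r_1^2)},
$$

where $K_0$ is the modified Bessel function. Since $-xK_0'(x)\ge0.6$ for $x\le1$, this kernel is at least $c$ for $r\le r_0$.

Let $\mathcal Mq\le9$ be the average of $q$ over in-plane discs of radius $r_0$. Then $f\ge cr_0^2\mathcal Mq$. Since $\|q-\mathcal Mq\|\le r_0\|\nabla_\perp q\|$,

$$
\|q\|^2\le Cr_0^{-2}I+Cr_0\mathcal E.\tag{A8}
$$

*Step 2: the gradient of $f$.* We have $-\nabla_\perp^2G=(Y_{r_0}-Y_{r_0}Y_{r_1})/\mathcal L$. Therefore

$$
\mathcal L\|\nabla_\perp f\|^2=\mathcal L\langle f,-\nabla_\perp^2Gq\rangle\le\langle f,Y_{r_0}q\rangle\le I+r_0\|\nabla_\perp f\|\,\|q\| .
$$

This gives $\mathcal L\|\nabla_\perp f\|^2\le2I+\mathcal E$.

*Step 3: the bound on $I$.* Use the sheared coordinates $(\mathbf r',z)$ with $\mathbf r'=(x,y-z\tan\beta)$, in which $\mathbf e\cdot\nabla=\cos\beta\,\partial_z$. At fixed $\mathbf r'$ define

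$$
\tilde f=\frac{1_{\{2t<z<3t\}}}{t}\int f\,dz,\qquad p=\int_{-\infty}^z(f-\tilde f)\,dz'.
$$

Then $0\le\tilde f\le4$ and $\|\tilde f\|\le2\|f\|$. The function $p$ is supported in $-2t\le z\le3t$, and $\|\nabla p\|\le C(\|f\|+t\|\nabla_\perp f\|)$. The Cauchy-Schwarz inequality in Fourier space and Step 2 give

$$
\langle\delta,f-\tilde f\rangle=\frac{\langle\delta,\mathbf e\cdot\nabla p\rangle}{\cos\beta}\le\sqrt{\frac{\mathcal E}{\lambda}}\,\|\nabla p\|\le CX^{-7/16}\mathcal E+C\epsilon\sqrt{\mathcal E(I+\mathcal E)} .
$$

Since $\tilde f$ is supported in the tails and $q\le\delta+\delta_-$ on $Z$,

$$
I\le\langle\delta,f-\tilde f\rangle+2\|\delta_1\|\,\|f\|+4\int\delta_2+\|\delta_-\|\,\|f\| .
$$

With Lemma 3 and Eqs. (A6) and (A7), we obtain

$$
I\le C\big(\epsilon+X^{-1/16}+K^{-2}\big)\mathcal E,\tag{A9}
$$

where $C$ does not depend on $r_0$.

We now choose $r_0$ small, then $\epsilon$ small and $X_0$ large, and finally $C_*$ large. Equations (A6)–(A9) give $\int_{\{S<3\}}\delta^2\le\mathcal E/4$, and hence $Q\ge\|\delta\|^2/4$.

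In both cases $Q>0$ unless $n=\nu$. This proves Theorem 1(a). ∎

### 5. Modulated ground states

The trial states are arrays of filaments along the field. We choose, in this order, a small amplitude $\eta$, a large width $w$, a large $\Gamma$ and a small $c_*$. The height of a filament is $\ell=\Gamma\sqrt{\lambda\mathcal L}$.

Let $\chi$ be a fixed smooth radial bump in the unit disc, with $0\le\chi\le1$. Let $\zeta(z)$ be a fixed smooth bump, with $0\le\zeta\le1$, rescaled to an interval $J$ of length $\ell$. For $r_1\ge2w$ set

$$
b=\chi(\mathbf r'/w)^2,\qquad b_1=(w/r_1)^2\,\chi(\mathbf r'/r_1)^2 .
$$

The function $b-b_1$ has zero integral, so it is the in-plane divergence of a radial field $\mathbf P$ supported in $r'\le r_1$. This field obeys $|\mathbf P|\le C\min(r',w^2/r')$.

For any amplitude $a(z)$, the function $\sigma=a\,(b-b_1)$ satisfies $\mathbf e\cdot\nabla\sigma=\nabla\cdot(\cos\beta\,a'\mathbf P)$. If $a$ is supported in $J$ and $|a'|\le C\eta/\ell$, it follows that

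$$
\Lambda\langle\sigma,W\sigma\rangle\le\lambda\|a'\mathbf P\|^2\le C\eta^2\ell w^2\,\frac{w^2[1+\ln(r_1/w)]}{\Gamma^2\mathcal L}.\tag{A10}
$$

This upper bound is additive over filaments whose discs of radius $r_1$ are disjoint.

**Case $\mu>\eta$.** Put $H=\eta\min(\lambda,\mu)\ge\eta^2$ and $\nu_0=H/\lambda$. Choose $z_0>0$ with $-V(z_0)=H$, and let $J=[z_0-\ell,z_0]$.

The condition $\Xi\le c_*$ gives $F\ell\le C_\eta\Gamma\sqrt{c_*}\,H$. For $\mu\ge\lambda$ this follows from the second term of $\Xi$, and for $\mu<\lambda$ from the first. Here $C_\eta$ may also depend on $\eta$.

For small $c_*$ we thus have $R-z_0\ge H/F\ge\ell$ and $z_0\ge R/2>\ell$. With $\Gamma$ large, Lemma 1(ii) and (iv) give $H/2\le h(\nu)\le2H$ on $J$. Hence

$$
\nu\asymp\nu_0\le\eta,\qquad \kappa\le C/\ell\qquad\text{on }J .
$$

Take $r_1=2w/\sqrt{\nu_0}$, so that $\ln(r_1/w)\le C_\eta\mathcal L$. Set

$$
\delta=a\,(b-b_1),\qquad a=\eta\zeta^2\nu/\nu_0 .
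$$

This conserves the atom number, keeps $n\ge3\nu/4$, and satisfies $|a'|\le C\eta/\ell$.

On the support of $\delta$ we have $n,\nu\le C\eta$. We fix $\eta$ so that $S\le5/12$ there. Equation (A2) then gives

$$
\int\big(B-\tfrac12\delta^2\big)\le-\tfrac14\|\delta\|^2\le-c\eta^2\ell w^2 .
$$

Since $(\psi/u)^2=1+(\eta/\nu_0)\zeta^2(b-b_1)$,

$$
|\nabla(\psi/u)|^2\le\frac\eta{\nu_0}\Big(|\nabla(\zeta\sqrt b)|^2+|\nabla(\zeta\sqrt{b_1})|^2\Big).
$$

The gradient terms in Eq. (A1) are therefore at most $C\eta\ell w^2(w^{-2}+\ell^{-2})$. With Eq. (A10), each filament contributes at most

$$
\eta^2\ell w^2\Big[-c+\frac C{\eta w^2}+\frac C{\eta\ell^2}+\frac{C_\eta w^2}{\Gamma^2}\Big]\tag{A11}
$$

to $Q$. This is negative for our choice of constants. A large box holds at least $cL^2/r_1^2$ disjoint filaments, so $Q\le-e_0L^2$.

**Case $\mu\le\eta$.** Now $\nu\le C\eta$ everywhere and $\omega^2\ell^2\le2\Gamma^2c_*$. Center $J$ at $z=0$, and take $\delta=ab$ with $a=\eta\zeta^2$ and $r_1=w\Gamma\sqrt\lambda$.

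The local terms are bounded as before. By $|\nabla\sqrt{\nu+\delta}|^2\le|\nabla u|^2+|\nabla\sqrt\delta|^2$, the gradient terms are at most $\frac12\|\nabla\sqrt\delta\|^2+\int\Phi\delta$. Lemma 1(i) gives $\Phi\le\omega^2\ell^2$ on $J$.

For the dipolar term write $\delta=a(b-b_1)+ab_1$. Equation (A10) bounds the first part. Since $W\le1$, the second part costs at most $\Lambda\|ab_1\|^2\le C\eta^2\ell w^2/\Gamma^2$. We recover Eq. (A11) with the additional terms $Cw^2\ln\Gamma/\Gamma^2+C\Gamma^2c_*/\eta$ in the bracket, which remains negative.

Place $\tau$ such filaments per unit area. This lowers $\Omega/L^2$ by an amount proportional to $\tau$. Multiplying $n$ by a factor $1-O(\tau)$ restores the atom number. Since $u$ is a stationary point of $\Omega$, this rescaling changes $\Omega/L^2$ by only $O(\tau^2)$. A small fixed $\tau$ again gives $Q\le-e_0L^2$.

**The modulation.** For any state, $\Lambda\langle\delta,W\delta\rangle\ge\lambda\|\bar n-\nu\|^2$. By Eq. (A2), $B-\delta^2/2\ge0$ wherever $u\ge3/2$. Therefore

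$$
Q\ge-\tfrac12\int_{\{\nu<9/4\}}\delta^2+\frac\lambda2\|\bar n-\nu\|^2\ge-\tfrac12\int_{\{\nu<9/4\}}(n-\bar n)^2 .
$$

This gives Eq. (5) and completes the proof of Theorem 1. ∎

### 6. Surface states

For $\mu\ge\lambda$ the construction above has $\nu_0=\eta$, constant $r_1$ and $\ell\asymp\sqrt\lambda$. Hence we may take $e_0=c\sqrt\lambda$, which gives the first inequality in Eq. (7).

Next take $t=\Gamma\lambda/F$ with $\Gamma$ a large constant. Since $F^2\le2c_*\lambda$, condition (A4) holds. Thus $\nu\ge9$ for $|z|\le R-2t=R(1-\Gamma\lambda/\mu)$.

A ground state has $Q\le0$. Equations (A3) and (A5) then give

$$
\tfrac14\mathcal E\le\int_{Z\cap\{S<3\}}\delta^2\le81\,|Z|\,L^2\le C\frac\lambda F L^2 .
$$

As $\|\delta\|^2\le\mathcal E$, Theorem 2 follows. ∎

### 7. Superfluid fraction

In this subsection constants may depend on all parameters except $L$. We bound $\psi$ from below by excluding large voids, as is done in Ref. [9]. Elliptic estimates and the Harnack inequality are used in their standard forms [15].

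A ground state, extended periodically, solves

$$
\big(-\tfrac12\nabla^2+\tfrac12\omega^2z^2+\psi^3+U\big)\psi=\tilde\mu\psi,\qquad U=\Lambda Wn-n.\tag{A12}
$$

*Chemical potential.* Multiply Eq. (A12) by $\psi$ and integrate. We use $n^{5/2}-n^2\ge\frac25n^{5/2}-0.42\,n$ and $\Lambda\langle n,Wn\rangle\ge\lambda\|\bar n\|^2$. Averaging over the plane lowers the convex terms, so

$$
\tilde\mu N\ge E[\sqrt{\bar n}\,]-0.42N\ge E[u]-0.42N\ge\big(\tfrac25\mu-0.42\big)N .
$$

Thus $\tilde\mu>1/3$ for $\mu\ge2$. For small $c_*$ we also have $\omega/2<1/3$. The same identity gives $\tilde\mu N\le C(E[u]+N)$, so $\tilde\mu\le C$.

*Upper bounds.* Let $M=1+\tilde\mu+\sup|U|$, which is finite by elliptic regularity. The maximum principle gives $\psi\le M^{1/3}$. Beyond $R_M=\sqrt{2M}/\omega$, comparison gives

$$
\psi\le M^{1/3}e^{-\omega(|z|-R_M)^2/2}.
$$

Equation (A12) and the interior gradient estimate then give $|\nabla n|\le CM^2$.

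In real space,

$$
Wn=\frac n3+\frac1{4\pi}\,\mathrm{p.v.}\!\int\frac{1-3\cos^2\vartheta}{r^3}\,n ,
$$

where $r$ is the distance from the point of evaluation and $\vartheta$ is the angle to $\mathbf e$. We split the integral into three ranges:

- The range $r<M^{-2}$ contributes at most $C$, by the gradient bound.
- The range $M^{-2}<r<R_M$ contributes at most $CM^{2/3}\ln(2+M)$.
- Distances beyond any $r_*\ge R_M$ contribute at most $CM^{2/3}R_M/r_*$, because the gas is confined in $z$.

Hence $M\le C+CM^{2/3}\ln(2+M)$, and $M$ is bounded independently of $L$.

*Lower bound.* Suppose a sequence of ground states had $\psi\to0$ at points of the plane $z=0$. Translate these points to the origin. The Harnack inequality and the gradient estimate imply $\psi\to0$ locally in $C^1$. The splitting above then gives $U\to0$ locally uniformly.

Since $\psi>0$ solves Eq. (A12), the operator in that equation is bounded below by $\tilde\mu$ on compactly supported test functions. In the limit we would obtain $-\frac12\nabla^2+\frac12\omega^2z^2\ge1/3$. This is false, because the spectrum of that operator begins at $\omega/2<1/3$.

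Thus $\psi$ is bounded below on $z=0$, uniformly in $L$. By the Harnack inequality, $n\ge n_{\min}>0$ on $|z|\le1$. For periodic $\theta$ the in-plane average of $|\mathbf v+\nabla\theta|^2$ is at least one. Therefore $f_s\ge2n_{\min}/\rho$, which proves Theorem 3. ∎
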